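\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pref}{\Phi^{\mathrm{ref}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\title[Asymptotic completeness for the Vlasov--Riesz system]{Modified scattering and asymptotic completeness for the Vlasov--Riesz system in the full long-range regime}
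\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Vlasov--Riesz system with potential $\lambda|x|^{-\alpha}$, for every $0<\alpha<1$. We prove that small solutions scatter along an explicit reference flow determined by the scattering state. The data need no derivatives and only a spatial moment of order $1-\alpha$, and this order cannot be lowered. With one derivative and one moment, the convergence holds in every $L^p$ at the rate $t^{-\alpha}$, which is sharp in $L^1$. We also construct solutions with prescribed scattering states of any size. In the repulsive case we remove the smallness assumption for spherically symmetric data and their perturbations, and we show that the map from initial data to scattering states is a bijection of a weighted $L^\infty$ class of spherically symmetric functions.
\end{abstract}

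\maketitle

\section{Introduction}

\subsection{Model description}

This article concerns nonnegative solutions $f=f(t,x,v)$, with $(x,v)\in\R^3\times\R^3$, of the \emph{Vlasov--Riesz system}
\begin{equation}\label{VR}
\partial_tf+v\cdot\nabla_xf+\E_f\cdot\nabla_vf=0,\qquad \E_f=K*\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv,
\end{equation}
with initial data $f(0)=f_0$. The force kernel is
\[
K=-\nabla w,\qquad w(x)=\lambda|x|^{-\alpha},\qquad 0<\alpha<1,
\]
where $\lambda=1$ is the repulsive case and $\lambda=-1$ is the attractive case. A dispersing solution generates a field of size $t^{-1-\alpha}$. Velocities therefore converge, while positions drift away from free motion by about $t^{1-\alpha}$.

For the Vlasov--Poisson system ($\alpha=1$), small solutions were constructed by Bardos and Degond \cite{BD}. Their modified scattering was proved in \cite{CK,IPWW}, and wave operators were obtained in \cite{FOPW,Big}. Large spherically symmetric repulsive solutions were studied by Horst \cite{Horst} and Pankavich \cite{Pan}, and their asymptotic stability by Bigorgne \cite{Big}. For the Vlasov--Hartree system with Coulomb interaction, Cavanagh \cite{Cav} dispensed with derivatives of compactly supported kinetic data.

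For $\alpha<1$, Huang and Kwon \cite{HK} obtained modified scattering and wave operators when $\alpha$ is close to $1$. Hong and Pankavich \cite{HP} proved small-data global existence for $0<\alpha<1$. For $\frac12<\alpha<1$, and data with one derivative and the weight $\jp x$, they proved convergence in $L^\infty$ at the rate $t^{1-2\alpha}$ along the flow
\begin{equation}\label{HPflow}
(x,v)\mapsto\Big(x+tv-\frac{t^{1-\alpha}-1}{1-\alpha}\,(K*\rho^+)(v),\ v\Big),
\end{equation}
where $\rho^+$ is the distribution of the limiting velocities. Huang and Xie \cite{HX} recently reached $0<\alpha\le\frac12$, by a method that also covers the Hartree equation. They assume that $\sqrt{f_0}$ is small together with $k\ge\lfloor1/\alpha\rfloor+2$ derivatives, with the weight $\jp x^{2k+10}$. Their rate is $t^{1-(\lfloor1/\alpha\rfloor+1)\alpha}$ if $1/\alpha\notin\mathbb N$, and $t^{-\alpha}\log t$ otherwise. A similar growth of the required regularity as $\alpha\to0$ occurs in the Hartree wave operators of Ginibre and Velo \cite{GV}.

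We show that for \eqref{VR} no regularity is needed, for any $\alpha$. This also allows us to solve the inverse problem in the same class as the forward problem, and to treat large data.

\subsection{Statement of the main results}

A \emph{solution} on an interval $I$ is a nonnegative $f\in C(I;L^1(\R^6))$ with $\rho_f\in L^\infty_{\mathrm{loc}}(I;L^\infty)$ that is constant along the characteristics
\[
\dot\X=\V,\qquad\dot\V=\E_f(t,\X).
\]
The field is $C^1$ in $x$ by Lemma \ref{lem:field}, so the characteristics are well defined. A solution on a half-line is \emph{dispersive} if
\[
\int^\infty t\,\|\nabla\E_f(t)\|_\infty\,dt<\infty .
\]

The reference flow is built from a nonnegative density $\rho^+\in L^1\cap L^\infty(\R^3)$. Put $\A_0=K*\rho^+$. For Lipschitz vector fields $h_1,\dots,h_j$, put
\[
\A_j(h_1,\dots,h_j)(u)=\frac1{j!}\int\nabla^jK(u-u')\big[h_1(u)-h_1(u'),\dots,h_j(u)-h_j(u')\big]\rho^+(u')\,du'.
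\]
Let $N=\lceil1/\alpha\rceil$ and $\mathbf b_1=\A_0$. For $k\le N$, define recursively
\begin{equation}\label{recursion}
\mathbf a_k=\frac{\mathbf b_k}{k\alpha(k\alpha-1)}\quad(k\alpha\ne1),\qquad
\mathbf b_k=\sum_{j=1}^{k-1}\ \sum_{\substack{k_1+\dots+k_j=k-1\\k_i\ge1}}\A_j(\mathbf a_{k_1},\dots,\mathbf a_{k_j})\quad(k\ge2).
\end{equation}
For $t\ge1$, set
\begin{equation}\label{Gamma}
\Gamma(t,u)=tu+\sum_{k=1}^Nt^{1-k\alpha}\mathbf a_k(u),\qquad
\Pref(t)(y,u)=\big(y+\Gamma(t,u),\,\dot\Gamma(t,u)\big).
\end{equation}
When $N\alpha=1$, the term $k=N$ is replaced by
\begin{equation}\label{resonant}
-\log t\,\Big(\mathbf b_N+\frac{t^{-\alpha}}{\alpha(1+\alpha)}\A_1(\mathbf b_N)\Big).
\end{equation}
We say that $f$ \emph{scatters to} $f^+\in L^1(\R^6)$ if $\rho^+=\int f^+(y,\cdot)\,dy$ is bounded and, with $\Pref$ built from this $\rho^+$,
\begin{equation}\label{scatter}
g(t):=f(t)\circ\Pref(t)\longrightarrow f^+\quad\text{in }L^1(\R^6)\text{ as }t\to\infty.
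\end{equation}
Thus the scattering state alone determines the reference flow. Spatial moments are measured by
\[
[f_0]_s=\int_{\R^3}\jp x^s\,\|f_0(x,\cdot)\|_{L^1_v\cap L^\infty_v}\,dx .
\]

\begin{theorem}[Modified scattering]\label{thm:main}
Let $0<\alpha<1$. There is $\eta_*>0$ such that, if $f_0\ge0$ and
\begin{equation}\label{small}
[f_0]_0+\|f_0\|_{L^1_vL^\infty_x}\le\eta_*,
\end{equation}
then \eqref{VR} has a unique global solution. It is dispersive, and the following hold.
\begin{enumerate}[$(1)$]
\item If $[f_0]_{1-\alpha}<\infty$, then $f$ scatters to a unique $f^+$. The convergence \eqref{scatter} also holds in $L^p$ if $f_0\in L^p$ with $p<\infty$, and uniformly if $f_0$ is continuous and vanishes at infinity.
\item Let $1-\alpha<s\le1$ and $1\le p\le\infty$. If $[f_0]_s<\infty$ and $\jp x^s\nabla_{x,v}f_0\in L^p$, then for $t\ge1$,
\begin{equation}\label{rate}
\|g(t)-f^+\|_p\le C\,[f_0]_s\,\|\jp x^s\nabla_{x,v}f_0\|_p\;t^{1-\alpha-s},
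\end{equation}
where $C$ depends only on $\alpha$, $s$ and an upper bound for $[f_0]_s$.
\end{enumerate}
\end{theorem}

For large data we fix $m>4-\alpha$ and $n>3$, and we use the space $\B$ with norm
\[
\|F\|_\B=\|\jp x^m\jp v^nF\|_{L^\infty(\R^6)}.
\]
Let $\B_+$ be its cone of nonnegative elements. Let $\mathcal O$ be the set of $f_0\in\B_+$ whose solution is global and dispersive. We write $f_T(x,v)=f(T,x+Tv,v)$. A function is \emph{spherically symmetric} if it is invariant under $(x,v)\mapsto(Rx,Rv)$ for all $R\in O(3)$.

\begin{theorem}[Large data]\label{thm:large}
Let $0<\alpha<1$.
\begin{enumerate}[$(1)$]
\item If $f_0\in\mathcal O$, then $\|\rho_f(t)\|_\infty\lesssim\jp t^{-3}$, and Theorem \ref{thm:main}$(1)$ holds with $f^+\in\B_+$. If $s<m-3$, then \eqref{rate} holds for large $t$, with $C$ depending on $f_0$.
\item If $\lambda=1$, then every spherically symmetric $f_0\in\B_+$ belongs to $\mathcal O$.
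\item For $f_0\in\mathcal O$ and $M>0$, there is $\delta>0$ such that $\mathcal O$ contains every $\tilde f_0\in\B_+$ with $\|\tilde f_0\|_\B\le M$ and $\|\tilde f_0-f_0\|_1\le\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Wave operators and asymptotic completeness]\label{thm:wave}
Let $0<\alpha<1$.
\begin{enumerate}[$(1)$]
\item For every $f^+\in\B_+$, there are $T\ge1$ and a dispersive solution on $[T,\infty)$, with $f_T\in\B$, that scatters to $f^+$. Two such solutions agree wherever both are defined. In particular, the map $f_0\mapsto f^+$ is injective on $\mathcal O$.
\item The range of this map contains every $f^+\in\B_+$ of sufficiently small norm, and then $\|f_0\|_\B\lesssim\|f^+\|_\B$.
\item If $\lambda=1$, this map is a bijection of the set of all spherically symmetric elements of $\B_+$ onto itself.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
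Let $0<\alpha<1$.
\begin{enumerate}[$(1)$]
\item For every $f_0\ne0$ as in Theorem \ref{thm:main}$(1)$, we have $\liminf_{t\to\infty}t^\alpha\|g(t)-f^+\|_1>0$. Moreover, for every measurable $\mathbf S(t,v)$ and every $F\in L^1(\R^6)$,
\[
\liminf_{t\to\infty}\,t^\alpha\big\|f(t,x+\mathbf S(t,v),v)-F(x,v)\big\|_{L^1_{x,v}}>0.
\]
\item There is a smooth $f_0\ge0$, compactly supported in $v$ and with $|\nabla^kf_0|\lesssim_k\jp x^{\alpha-4}$ for all $k$, such that the solution with data $\eta f_0$ does not scatter for any small $\eta>0$. If $\Pref$ is built from the distribution of its limiting velocities, then $g(t)$ has no limit in any $L^p$, $1\le p\le\infty$. For $\alpha>\frac12$, the same is true along \eqref{HPflow}.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
Sufficiently small data in the classes of \cite{HP} and \cite{HX} satisfy the hypotheses of Theorem \ref{thm:main}(2) with $s=1$ and every $p$. For them, \eqref{rate} gives the rate $t^{-\alpha}$. This is faster than the rates in those papers, which are measured along different reference flows. We are not aware of earlier wave operators for \eqref{VR} beyond the range of \cite{HK}, or of earlier large-data forward scattering results for any $\alpha<1$.
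\end{remark}

\begin{remark}[The spatial weight]
Hong and Pankavich \cite[Remark 1.4]{HP} ask whether their weight is necessary, and whether the convergence estimate holds in $L^1$. Estimate \eqref{rate} includes $p=1$. By Theorem \ref{thm:sharp}(2), neither the order $1-\alpha$ in Theorem \ref{thm:main} nor the threshold $4-\alpha$ for $m$ can be lowered. For $\alpha>\frac12$, the order $1-\alpha$ is also the threshold for convergence along their flow \eqref{HPflow}; see Remark \ref{rem:shear}. No weight is needed if the reference flow may depend on the whole solution; see Remark \ref{rem:noweight}.
\end{remark}

\begin{remark}[What remains open]
For $\lambda=-1$ we have $\mathcal O\ne\B_+$, because the potential energy of a solution with $f_0\in\mathcal O$ tends to zero, which excludes data of negative energy. For $\lambda=1$ it is natural to ask whether $\mathcal O=\B_+$. We do not settle this. Theorems \ref{thm:large} and \ref{thm:wave} reduce it to the integrability of $t\|\nabla\E_f(t)\|_\infty$ for a global solution, and prove it near spherical symmetry. The corresponding question for the Vlasov--Poisson system is also open.
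\end{remark}

The proof rests on two observations. First, particles with the same limiting velocity stay a bounded distance apart. Collapsing them to one point changes the force by only $O(t^{-2-\alpha})$. All growing corrections are therefore generated by the monokinetic equation
\begin{equation}\label{mono}
\ddot\Gamma(t,u)=\int K\big(\Gamma(t,u)-\Gamma(t,u')\big)\rho^+(u')\,du'.
\end{equation}
Second, when \eqref{mono} is expanded in the Lagrangian variable $u$, each derivative of $K$ comes with a difference $h(u)-h(u')$. The recursion \eqref{recursion} thus closes among Lipschitz functions, and $\rho^+$ is never differentiated. The Eulerian action expansion of \cite{HX}, by contrast, uses more derivatives as its order grows.

Several tools are borrowed. The dispersion estimate is that of \cite{BD}, and the stability argument is of Dobrushin type \cite{Dob}. The description of trajectories by their limiting velocities comes from classical scattering in a given long-range field \cite[Chapter 1]{DG}. Wave operators for the characteristic flow are used in \cite{HP}, and convergence is deduced from them by approximation in \cite{Big}. The cancellation in $\A_j$ is familiar from Riesz commutator estimates \cite{RS} and from the Lagrangian analyticity of fluid equations \cite{CVW}. Angular momentum is used to obtain decay in \cite{Horst,Pan}. We prove all the statements that we need.

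\subsection{Organization of the paper}
Section \ref{sec:gwp} constructs global dispersive solutions. Section \ref{sec:ref} studies the reference flow and the wave operator for characteristics. Modified scattering is proved in Section \ref{sec:scat}, asymptotic completeness in Section \ref{sec:wave}, and optimality in Section \ref{sec:sharp}.

\subsection{Notation}
We write $\jp x=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|h\|_{W^{1,\infty}}=\|h\|_\infty+\Lip h$. The norm on an intersection is the sum of the norms. In a mixed norm, the inner norm is written on the right. Dots denote time derivatives, and $P_\#\nu$ is the pushforward of $\nu$ by $P$. Implicit constants may always depend on $\alpha,m,n,s$. We often use the following fact: if $\Lip(P-\id)\le\varepsilon<1$, then $P$ is a bi-Lipschitz homeomorphism of $\R^3$ with Jacobian between $(1-\varepsilon)^3$ and $(1+\varepsilon)^3$.

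\section{Global solutions with dispersion bounds}\label{sec:gwp}

\subsection{Small data}
We call a density $\rho$ \emph{$(M,t)$-spread} if $\|\rho\|_1\le M$ and $\|\rho\|_\infty\le Mt^{-3}$.

\begin{lemma}[Field estimates]\label{lem:field}
\
\begin{enumerate}[$(1)$]
\item If $\rho$ is $(M,t)$-spread, then $\big\||\cdot|^{-j-\alpha}*|\rho|\big\|_\infty\lesssim Mt^{-j-\alpha}$ for $j=1,2$. Hence $K*\rho\in C^1$ and, for $j=0,1$,
\[
\|\nabla^jK*\rho\|_\infty\lesssim Mt^{-1-j-\alpha},\qquad
\|\nabla^jK*\rho\|_\infty\lesssim\|\rho\|_1^{\frac{2-j-\alpha}3}\|\rho\|_\infty^{\frac{1+j+\alpha}3}.
\]
\item Let $\nu$ be a finite positive measure, and let $P,Q$ be maps into $\R^3$ with $|P-Q|\le d$ $\nu$-a.e. If $P_\#\nu$ and $Q_\#\nu$ are $(M,t)$-spread, then
\[
\|K*P_\#\nu-K*Q_\#\nu\|_\infty\lesssim Mt^{-1-\alpha}\min(1,d/t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split the convolution at distance $t$ and use $2+\alpha<3$. The last bound follows by choosing $t^3=\|\rho\|_1/\|\rho\|_\infty$. For (2), we use
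\begin{equation}\label{Kdiff}
|K(a)-K(b)|\lesssim|a-b|\big(|a|^{-2-\alpha}+|b|^{-2-\alpha}\big).
\end{equation}
To see this, let $|a|\le|b|$. If $|a-b|\le|a|/2$, apply the mean value theorem. Otherwise the left side is $\lesssim|a|^{-1-\alpha}\le2|a-b||a|^{-2-\alpha}$. Integrating \eqref{Kdiff} and using (1) gives the bound $Mdt^{-2-\alpha}$. The bound $Mt^{-1-\alpha}$ is immediate from (1).
\end{proof}

\begin{lemma}[Dispersion]\label{lem:disp}
Let $0\le T<t$. Let $f$ be transported by a bounded continuous field $\E$ with
\begin{equation}\label{tenth}
\int_T^t\max(1,\tau)\Lip\E(\tau)\,d\tau\le\frac1{10}.
\end{equation}
Then $\|\rho_f(t)\|_\infty\le2t^{-3}\|f_T\|_{L^1_xL^\infty_v}$. If $T=0$ and $t\le1$, then also $\|\rho_f(t)\|_\infty\le2\|f_0\|_{L^1_vL^\infty_x}$. Moreover, for a fixed position at time $t$, the pair $(\X(T)-T\V(T),\V(T))$ is a Lipschitz function of $\V(t)$, with constant $\lesssim\jp t$.
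\end{lemma}

\begin{proof}
Let $\delta$ be the difference of two characteristics with $\delta(t)=0$ and $\dot\delta(t)=e$. Put $\Lambda=\sup_{T\le\sigma<t}|\delta(\sigma)|/(t-\sigma)$. We have
\[
\delta(\sigma)=-(t-\sigma)e+\int_\sigma^t(\tau-\sigma)\ddot\delta(\tau)\,d\tau,\qquad|\ddot\delta(\tau)|\le\Lambda(t-\tau)\Lip\E(\tau).
\]
Since $(\tau-\sigma)(t-\tau)\le\tau(t-\sigma)$, this gives $\Lambda\le\frac{10}9|e|$. Therefore
\[
|\delta(T)-T\dot\delta(T)+te|\le\int_T^t\tau|\ddot\delta|\,d\tau\le\frac t9|e|,\qquad|\dot\delta(T)-e|\le\frac t9|e|.
\]
This proves the last claim. It also shows that $v\mapsto\X(T)-T\V(T)$ is bi-Lipschitz with Jacobian of modulus at least $(8t/9)^3$. We change to this variable in
\[
\rho_f(t,x)=\int f_T\big(\X(T)-T\V(T),\V(T)\big)\,dv
\]
and obtain the first bound. For the second bound, we change to the variable $\V(0)$.
\end{proof}

\begin{proposition}[Well-posedness]\label{prop:wp}
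Let $f_0\ge0$ and $M=\|f_0\|_1+\|f_0\|_{L^1_vL^\infty_x}<\infty$. There is a unique solution on $[0,\min(1,c/M)]$, with $c=c(\alpha)>0$, and $\|\E_f(t)\|_{W^{1,\infty}}\lesssim M$ there. Under \eqref{small}, the solution is global, $\rho_f(t)$ is $(2\eta_*,\max(1,t))$-spread, and $\E_f$ satisfies \eqref{tenth} with $T=0$ and $t=\infty$.
\end{proposition}

\begin{proof}
Let $\E^0=0$. Let $f^k$ be the transport of $f_0$ by $\E^k$, and set $\E^{k+1}=\E_{f^k}$. By Lemmas \ref{lem:field} and \ref{lem:disp} and induction, every $\E^k$ satisfies \eqref{tenth} on the stated interval. The densities are $(2M,1)$-spread in the first case, and $(2\eta_*,\max(1,t))$-spread in the second. On a bounded time interval, Lemma \ref{lem:field}(2) and Gr\"onwall's inequality give
\[
\|(\E^{k+1}-\E^k)(t)\|_\infty\lesssim\|(\X^k-\X^{k-1})(t)\|_{L^\infty_{x,v}}\lesssim\int_0^t\|(\E^k-\E^{k-1})(\tau)\|_\infty\,d\tau.
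\]
Hence the fields and the flows converge uniformly on such intervals. The flows preserve measure, so $f^k$ converges in $L^1$. The limit is a solution with the same bounds. The same inequality, applied to two solutions, gives uniqueness.
\end{proof}

Along characteristics, $\dot\V=\E_f$ and $\frac d{dt}(\X-t\V)=-t\E_f$. This has two consequences.
\begin{enumerate}[(a)]
\item If $f_0\in L^1$ and $f_0\lesssim\jp v^{-n}$, the solution continues as long as $\int_0^t\|\E_f\|_\infty\,d\tau$ stays bounded. Indeed, $\|f(t)\|_{L^1_vL^\infty_x}$ then stays bounded.
\item We have $\|f_{T'}\|_\B\le C\|f_T\|_\B$, where $C$ depends only on the integral of $\jp t\|\E_f(t)\|_\infty$ between $T$ and $T'$.
\end{enumerate}

\subsection{Large data}
A direct computation gives
\begin{equation}\label{divK}
\dv K(x)=\lambda\alpha(1-\alpha)|x|^{-2-\alpha}.
\end{equation}
The next proposition contains Theorem \ref{thm:large}(2).

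\begin{proposition}[Spherically symmetric repulsive solutions]\label{prop:radial}
Let $\lambda=1$. Let $f_0$ be spherically symmetric, with $0\le f_0\lesssim\jp{x+t_0v}^{-m}\jp v^{-n}$ for some $t_0\in\R$. Then the solution is global. If $t_0=0$, then $\|\nabla\E_f(t)\|_\infty\lesssim t^{-2-\alpha^2}$ for $t\ge1$, so the solution is dispersive.
\end{proposition}

\begin{proof}
Constants here depend on $f_0$. By uniqueness the solution is symmetric, so $\E_f=q(t,|x|)x$. By \eqref{divK} and the divergence theorem, $q\ge0$.

Consider the characteristic starting from $(x,v)$. It solves $\ddot\X=q\X$. Hence $\X(t)=c(t)x+\sigma(t)v$, where $c$ and $\sigma$ solve the same scalar equation, $\sigma(0)=0$ and $\dot\sigma(0)=1$. Since $q\ge0$, we have $\sigma(t)\ge t$. Now $x\wedge\X(t)=\sigma(t)\,x\wedge v$, and $\X\wedge\V$ is conserved. Therefore
\begin{equation}\label{angular}
t\,|x\wedge v|=t\,|\X(t)\wedge\V(t)|\le|x|\,|\X(t)|.
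\end{equation}

Write $v=r\,x/|x|+v_\perp$ with $v_\perp\perp x$. By \eqref{angular}, $|\X(t)|\le R$ implies $|v_\perp|\le R/t$. Thus
\[
\int_{B(0,R)}\rho_f(t)\lesssim\frac{R^2}{t^2}\int_\R\int_{\R^3}\jp{|x|+t_0r}^{-m}\jp r^{-n}\,dx\,dr\lesssim\frac{R^2}{t^2},
\]
because the inner integral is $\lesssim\jp r^{2-n}$. Next consider a ball $B(\xi,R)$. If $|\xi|\le2R$, it lies in $B(0,3R)$. Otherwise it lies in $B(0,2|\xi|)$, and it covers a fraction $\lesssim R^2/|\xi|^2$ of each sphere centered at the origin. In both cases,
\begin{equation}\label{morrey}
\int_{B(\xi,R)}\rho_f(t)\lesssim\min(1,R^2/t^2).
\end{equation}
It follows that
\[
\|\E_f(t)\|_\infty\lesssim\int_0^\infty\min(1,R^2/t^2)R^{-2-\alpha}\,dR\lesssim t^{-1-\alpha}.
\]
The field is bounded near $t=0$, so the solution is global by (a).

Now let $t_0=0$ and $t\ge1$. Then $|\X(t)-t\V(t)-x|\le Ct^{1-\alpha}$. Fix $\X(t)=\xi\ne0$, and write $\V(t)=r\,\xi/|\xi|+p$ with $p\perp\xi$. By the preceding bound and \eqref{angular}, the initial position satisfies
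\[
|x|\ge\max\big(t|p|,\ \big||\xi|-tr\big|-Ct^{1-\alpha}\big).
\]
Since $f_0\lesssim\jp x^{-m}$ with $m>3$, rescaling $r$ and $p$ gives
\[
\rho_f(t,\xi)\lesssim t^{-3}\int_\R\int_{\R^2}\big\langle\max(|p|,|r|-Ct^{1-\alpha})\big\rangle^{-m}\,dp\,dr\lesssim t^{-2-\alpha}.
\]
Combining this with \eqref{morrey}, and splitting at $R=t^\alpha$, we obtain
\[
\|\nabla\E_f(t)\|_\infty\lesssim\int_0^\infty\min\big(R^3t^{-2-\alpha},R^2t^{-2}\big)R^{-3-\alpha}\,dR\lesssim t^{-2-\alpha^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}$(3)$]
Let $\E$ and $\tilde\E$ be the two fields. We first claim that, for fixed $T'$ and small $\delta$, the solution $\tilde f$ exists on $[0,T']$, and $\sup_{[0,T']}\|\tilde\E-\E\|_{W^{1,\infty}}\to0$ as $\delta\to0$.

As long as $\|\tilde\E-\E\|_\infty\le1$, the velocities move by a bounded amount. The densities $\tilde\X(t)_\#\tilde f_0$, $\X(t)_\#\tilde f_0$ and $\X(t)_\#f_0$ are then uniformly bounded. We compare the first two by Lemma \ref{lem:field}(2) and the last two by Lemma \ref{lem:field}(1). This gives
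\[
\|(\tilde\E-\E)(t)\|_\infty\le C\int_0^t\|(\tilde\E-\E)(\tau)\|_\infty\,d\tau+C\delta^{\frac{2-\alpha}3}.
\]
Gr\"onwall's inequality and (a) prove the claim in $L^\infty$. Splitting the convolution at distance $2|x-x'|$ shows that
\[
|\nabla K*\rho(x)-\nabla K*\rho(x')|\lesssim\|\rho\|_\infty|x-x'|^{1-\alpha}.
\]
So the claim for the gradients follows by interpolation.

Fix $T\ge1$ with $\int_T^\infty t\|\nabla\E\|_\infty\,dt\le\frac1{40}$. By (b), $\|\tilde f_T\|_\B$ is bounded uniformly for small $\delta$. As long as $\tilde\E$ satisfies \eqref{tenth} on $[T,t]$, Lemmas \ref{lem:field} and \ref{lem:disp} give $\|\nabla^j\tilde\E(t)\|_\infty\le M't^{-1-j-\alpha}$ for $j=0,1$, with $M'$ independent of $\delta$. Choose $T'>T$ with $M'\int_{T'}^\infty t^{-1-\alpha}dt\le\frac1{40}$. Then choose $\delta$ so that $\int_T^{T'}t\|\nabla(\tilde\E-\E)\|_\infty\,dt\le\frac1{40}$. The integral in \eqref{tenth} for $\tilde\E$ is now at most $\frac3{40}$. By continuity and (a), $\tilde f$ is global and dispersive.
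\end{proof}

\section{The reference flow and the wave operator for characteristics}\label{sec:ref}

\subsection{Properties of the reference flow}
Let $M=\|\rho^+\|_{L^1\cap L^\infty}$. In this subsection, constants may depend on an upper bound for $M$.

\begin{lemma}[Multilinear estimate]\label{lem:multi}
For every $j\ge0$,
\[
\|\A_j(h_1,\dots,h_j)\|_{W^{1,\infty}}\lesssim_jM\prod_{i=1}^j\Lip h_i .
\]
\end{lemma}

\begin{proof}
We may assume $\Lip h_i\le1$. Let $\mathcal K(u,u')=\nabla^jK(u-u')[h_1(u)-h_1(u'),\dots,h_j(u)-h_j(u')]$. It is locally Lipschitz in $u\ne u'$, and
\[
|\mathcal K|\lesssim|u-u'|^{-1-\alpha},\qquad|\nabla_u\mathcal K|\lesssim|u-u'|^{-2-\alpha}.
\]
The proof of \eqref{Kdiff} therefore gives
\[
|\mathcal K(u_1,u')-\mathcal K(u_2,u')|\lesssim|u_1-u_2|\big(|u_1-u'|^{-2-\alpha}+|u_2-u'|^{-2-\alpha}\big).
\]
Integrate against $\rho^+$ and apply Lemma \ref{lem:field}(1) with $t=1$.
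\end{proof}

By induction, all coefficients in \eqref{Gamma} and \eqref{resonant} are $O(M)$ in $W^{1,\infty}$. Hence there is $T_0=T_0(M)\ge1$, equal to $1$ for small $M$, such that for $t\ge T_0$,
\begin{equation}\label{adm}
\big\|t^{-1}\Gamma(t)-\id\big\|_{W^{1,\infty}}+\big\|\dot\Gamma(t)-\id\big\|_{W^{1,\infty}}\le\min\big(\tfrac12,Ct^{-\alpha}\big).
\end{equation}
In particular, $\Pref(t)$ is a bi-Lipschitz homeomorphism of $\R^6$. Its Jacobian $\det\nabla\dot\Gamma$ lies in $[\frac18,8]$ and tends to $1$ uniformly. We write $\E^\Gamma(t)=K*\Gamma(t)_\#\rho^+$.

\begin{lemma}[Approximate monokinetic solution]\label{lem:res}
For $t\ge T_0$,
\[
\sup_u\big|\ddot\Gamma(t,u)-\E^\Gamma(t,\Gamma(t,u))\big|\lesssim Mt^{-2-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $h=t^{-1}\Gamma(t)-\id$. By homogeneity,
\[
t^{1+\alpha}\E^\Gamma(t,\Gamma(t,u))=\int K\big(u-u'+h(u)-h(u')\big)\rho^+(u')\,du'.
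\]
We expand $K$ about $u-u'$ to order $N-1$. Since $\Lip h\le\frac12$, the Taylor remainder is $\lesssim(\Lip h)^N|u-u'|^{-1-\alpha}$. Since $N\alpha\ge1$, we obtain
\[
t^{1+\alpha}\E^\Gamma(t,\Gamma)=\sum_{j=0}^{N-1}\A_j(h,\dots,h)+O(Mt^{-1}).
\]
Suppose that $N\alpha>1$. Insert $h=\sum_kt^{-k\alpha}\mathbf a_k$ and collect powers of $t^{-\alpha}$. By Lemma \ref{lem:multi}, the right side equals
\[
\sum_{k=1}^Nt^{-(k-1)\alpha}\mathbf b_k+O(Mt^{-1}).
\]
By \eqref{recursion}, this sum is exactly $t^{1+\alpha}\ddot\Gamma$.

Suppose now that $N\alpha=1$. The only additional term that is not $O(Mt^{-1})$ is $-t^{-1}\log t\,\A_1(\mathbf b_N)$. The second derivative of \eqref{resonant} is
\[
t^{-2}\mathbf b_N-t^{-2-\alpha}\log t\,\A_1(\mathbf b_N)+O(Mt^{-2-\alpha}).
\]
After multiplication by $t^{1+\alpha}$, this accounts for the term $k=N$ and for the additional term.
\end{proof}

\subsection{Characteristics with prescribed asymptotics}
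We record two elementary facts about a curve $\delta$ on $[T,\infty)$ with $\dot\delta(t)\to0$. First,
\begin{equation}\label{ode1}
|\delta(t)|\le|\delta(T)|+\int_T^\infty\min(t,\tau)|\ddot\delta(\tau)|\,d\tau.
\end{equation}
Second, if $\tau|\ddot\delta(\tau)|$ is integrable, then $\delta$ has a limit, and
\begin{equation}\label{ode2}
|\delta(t)-\delta(\infty)|+t|\dot\delta(t)|\le\int_t^\infty\tau|\ddot\delta(\tau)|\,d\tau.
\end{equation}

\begin{lemma}[A Gr\"onwall-type inequality]\label{lem:gron}
Let $T\ge0$, $0\le\gamma\le1$ and $k\ge0$, with $\kappa=\int_T^\infty\tau k(\tau)\,d\tau<1$. Suppose that $0\le d(t)\lesssim1+t$ and
\[
d(t)\le ct^\gamma+\int_T^\infty\min(t,\tau)k(\tau)d(\tau)\,d\tau\qquad(t\ge T).
\]
Then $d(t)\le ct^\gamma/(1-\kappa)$.
\end{lemma}

\begin{proof}
Let $\phi(t)=t^\gamma+\varepsilon(1+t)$. Then $\phi$ increases and $\phi(t)/t$ decreases, so $\min(t,\tau)\phi(\tau)\le\tau\phi(t)$. The finite number $\Lambda=\sup d/\phi$ therefore satisfies $\Lambda\le c+\kappa\Lambda$. Let $\varepsilon\to0$.
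\end{proof}

The next proposition serves both the forward and the inverse problem. In it, $\Gamma$ is any function such that $\Gamma,\dot\Gamma,\ddot\Gamma$ are continuous and \eqref{adm} holds for $t\ge T_1$. The flow $\Pref$ is defined from $\Gamma$ as in \eqref{Gamma}.

\begin{proposition}[Modified wave operator]\label{prop:wave}
Let $T_1\ge1$ and $BT_1^{-\alpha}\le\alpha/2$. Let $\E$ be a continuous field on $[T_1,\infty)\times\R^3$ with $\|\E(t)\|_\infty\le Bt^{-1-\alpha}$ and $\Lip\E(t)\le Bt^{-2-\alpha}$. Put
\[
r(t)=\sup_u\big|\E(t,\Gamma(t,u))-\ddot\Gamma(t,u)\big|,\qquad\theta(t)=Bt^{-\alpha}+\int_t^\infty\tau r(\tau)\,d\tau,
\]
and assume that $\theta(T_1)<\infty$. Then the following hold.
\begin{enumerate}[$(1)$]
\item For each $(y,u)$ there is exactly one characteristic
\[
\X^+(t;y,u)=y+\Gamma(t,u)+\Z(t;y,u)
\]
with $\Z,\dot\Z\to0$. Every characteristic has this form, and $|\Z|+t|\dot\Z|\lesssim\theta(t)\jp y$.
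\item The map $\Omega(t):(y,u)\mapsto(\X^+,\dot\X^+)(t;y,u)$ is a measure-preserving homeomorphism of $\R^6$. The point $(y_t,u_t)=\Pref(t)^{-1}\Omega(t)(y,u)$ satisfies
\begin{equation}\label{yt}
|y_t-y|+t|u_t-u|\lesssim\theta(t)\jp y.
\end{equation}
\item We have $F\circ\Omega(t)^{-1}\circ\Pref(t)\to F$ in $L^p$ if $F\in L^p$ with $p<\infty$. The convergence is uniform if $F$ is continuous and vanishes at infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the conditions on $\Z$ are equivalent to
\begin{equation}\label{Zeq}
\Z(t)=\int_t^\infty(\tau-t)\big[\E(\tau,y+\Gamma(\tau,u)+\Z(\tau))-\ddot\Gamma(\tau,u)\big]\,d\tau.
\end{equation}
Since $\int_{T_1}^\infty\tau\Lip\E\,d\tau\le\frac12$, the right side is a contraction on bounded continuous functions. The fixed point depends continuously on $(y,u)$, by dominated convergence. With $\zeta(t)=\sup_{\tau\ge t}|\Z(\tau)|$, we have
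\[
\int_t^\infty\tau|\ddot\Z|\,d\tau\le\theta(t)+\alpha^{-1}Bt^{-\alpha}|y|+\tfrac12\zeta(t).
\]
Together with \eqref{ode2}, this gives the bound on $\Z$.

Any characteristic $\X$ has a limiting velocity $u$. The difference $\delta=\X-\X^+(\cdot\,;0,u)$ satisfies $\dot\delta\to0$ and $|\ddot\delta|\le Bt^{-2-\alpha}|\delta|$. By \eqref{ode1} and Lemma \ref{lem:gron} with $\gamma=0$, it is bounded. By \eqref{ode2}, it converges to some $y$. Thus $\X=\X^+(\cdot\,;y,u)$, and $(y,u)$ is determined by $\X$.

For (2), the map $\Omega(t)$ is a continuous bijection by (1). It is therefore a homeomorphism, by invariance of domain. The relations
\[
\dot\Gamma(t,u_t)=\dot\Gamma(t,u)+\dot\Z,\qquad y_t=y+\Z+\Gamma(t,u)-\Gamma(t,u_t)
\]
and \eqref{adm} give \eqref{yt}. Let $\Psi(t)=\Pref(t)^{-1}\circ\Omega(t)$. For large $t$, \eqref{yt} implies $\jp{y_t}\sim\jp y$. Hence, for $\varphi\in C_c(\R^6)$, both $\varphi\circ\Psi(t)$ and $\varphi\circ\Psi(t)^{-1}$ converge uniformly to $\varphi$, with supports in a fixed compact set.

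By Liouville's theorem, the Radon measure $\nu(S)=|\Omega(t)S|$ does not depend on $t$. We have
\[
\int\varphi\circ\Psi(t)\,d\nu=\iint\varphi\circ\Pref(t)^{-1}\,dx\,dv=\iint\varphi\,\det\nabla\dot\Gamma(t,u)\,dy\,du.
\]
Letting $t\to\infty$ shows that $\nu$ is Lebesgue measure.

Finally, composition with $\Psi(t)^{-1}$ is now uniformly bounded on every $L^p$. So (3) follows from the density of $C_c(\R^6)$.
\end{proof}

\section{Proof of modified scattering}\label{sec:scat}

Throughout this section, $f$ is a solution on $[T,\infty)$ with
\begin{equation}\label{standing}
\int_T^\infty\max(1,t)\|\nabla\E_f(t)\|_\infty\,dt\le\frac1{10},\qquad[f_T]_0<\infty.
\end{equation}
In Theorem \ref{thm:main}, this holds with $T=0$ by Proposition \ref{prop:wp}. If $f$ is dispersive and $f_t\in\B$ for some $t$, it holds for all large $T$ by (b), and then $[f_T]_s<\infty$ for $s<m-3$.

We put $M_s=[f_T]_s$ and $\mathfrak m(x)=\|f_T(x,\cdot)\|_{L^1\cap L^\infty}$. Constants may depend on upper bounds for the moments $M_s$ that are assumed finite. In the second setting they may also depend on $f$. Lemmas \ref{lem:field} and \ref{lem:disp} give
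\begin{equation}\label{decay}
\|\rho_f(t)\|_\infty\le2M_0t^{-3},\qquad\|\nabla^j\E_f(t)\|_\infty\lesssim M_0t^{-1-j-\alpha}\qquad(t>T,\ j=0,1).
\end{equation}

\subsection{Comparison with the reference flow}

\begin{lemma}[Labeling by the limiting velocity]\label{lem:label}
For each $(x,u)$ there is exactly one characteristic $\X(t;x,u)$ such that $\X-t\dot\X=x$ at $t=T$ and $\dot\X\to u$ as $t\to\infty$. Every characteristic has this form. With $\Y(t,u)=\X(t;0,u)$, we have
\begin{equation}\label{label}
\Lip_u(t^{-1}\X-u)\le\tfrac19,\qquad\Lip_u(\dot\X-u)\le\tfrac19,\qquad|\X(t;x,u)-\Y(t,u)-x|\le\tfrac19|x|.
\end{equation}
Moreover, $t^{-1}\Y(t)-\id$ and $\dot\Y(t)-\id$ are $O(M_0t^{-\alpha})$ in $W^{1,\infty}$.
\end{lemma}

\begin{proof}
The boundary conditions are equivalent to
\[
\X(t)=x+tu-\int_T^\infty\min(t,\tau)\E_f(\tau,\X(\tau))\,d\tau.
\]
By \eqref{standing}, the right side is a contraction for the norm $\sup_t|\X(t)-x-tu|/t$. Every characteristic has a limiting velocity, so it is of this form.

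Let $\delta$ be the difference of two such curves. If only $u$ differs, Lemma \ref{lem:gron} with $\gamma=1$ gives $|\delta|\le\frac{10}9t|u-u'|$. If only $x$ differs, the case $\gamma=0$ gives $|\delta|\le\frac{10}9|x-x'|$. Inserting these bounds into the integral equation and its time derivative gives \eqref{label}. Using \eqref{decay} in place of \eqref{standing} gives the last claim.
\end{proof}

For fixed $x$, the map $u\mapsto v=\dot\X(T;x,u)$ is bi-Lipschitz, with Jacobian at most $2$. So in the variables $(x,u)$ the measure $f_T\,dx\,dv$ has a density $\mu$, and
\[
\rho_f(t)=\X(t;\cdot,\cdot)_\#\mu,\qquad\|\mu(x,\cdot)\|_{L^1\cap L^\infty}\le2\mathfrak m(x).
\]
The distribution of the limiting velocities is $\rho^+=\int\mu(x,\cdot)\,dx$, and $\|\rho^+\|_{L^1\cap L^\infty}\le2M_0$. Let $\Gamma$ be built from $\rho^+$. Fix $T_1\ge\max(T,T_0)$ such that $M_0T_1^{-\alpha}$ is sufficiently small. In Theorem \ref{thm:main} we take $T_1=1$. Set
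\[
\D=\Y-\Gamma,\qquad\omega(t)=\int\min(1,|x|/t)\,\mathfrak m(x)\,dx.
\]

\begin{proposition}[Reduction to the monokinetic equation]\label{prop:compare}
For $t\ge T_1$,
\begin{equation}\label{Deq}
|\ddot\D(t,u)-\mathbf R(t,u)|\lesssim M_0t^{-2-\alpha}\big(1+\|\D(t)\|_\infty\big),\qquad|\mathbf R(t,u)|\lesssim t^{-1-\alpha}\omega(t),
\end{equation}
where
\[
\mathbf R(t,u)=\iint\Big[K\big(\Y(t,u)-\X(t;x',u')\big)-K\big(\Y(t,u)-\Y(t,u')\big)\Big]\mu(x',u')\,dx'du'.
\]
If $M_{1-\alpha}<\infty$, then $\D$ is bounded, and the function $r$ of Proposition \ref{prop:wave}, with $\E=\E_f$, satisfies
\begin{equation}\label{rbound}
r(t)\lesssim M_0t^{-2-\alpha}+t^{-1-\alpha}\omega(t),\qquad\int_{T_1}^\infty t\,r(t)\,dt\lesssim M_{1-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x'$. By \eqref{label}, the maps $\X(t;x',\cdot)$ and $\Y(t,\cdot)$ differ by at most $2|x'|$. Both push $\mu(x',\cdot)$ forward to $(4\mathfrak m(x'),t)$-spread densities. Applying Lemma \ref{lem:field}(2) and integrating in $x'$ gives the bound on $\mathbf R$.

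Let $\E^\Y(t)=K*\Y(t)_\#\rho^+$. Then $\mathbf R=(\E_f-\E^\Y)(t,\Y)$, and so
\[
\ddot\D-\mathbf R=\big[\E^\Y(t,\Y)-\E^\Y(t,\Gamma)\big]+(\E^\Y-\E^\Gamma)(t,\Gamma)+\big[\E^\Gamma(t,\Gamma)-\ddot\Gamma\big].
\]
The densities $\Y(t)_\#\rho^+$ and $\Gamma(t)_\#\rho^+$ are $(16M_0,t)$-spread. By Lemma \ref{lem:field}, the first two terms are $\lesssim M_0t^{-2-\alpha}\|\D(t)\|_\infty$. The third is controlled by Lemma \ref{lem:res}. This proves \eqref{Deq}.

We have $\dot\D\to0$ and $\|\D(t)\|_\infty\lesssim t^{1-\alpha}$. Hence \eqref{ode1} and \eqref{Deq} give
\begin{equation}\label{Dint}
\|\D(t)\|_\infty\le C+C\int_{T_1}^\infty\min(t,\tau)\Big(\tau^{-1-\alpha}\omega(\tau)+M_0\tau^{-2-\alpha}\|\D(\tau)\|_\infty\Big)\,d\tau.
\end{equation}
By Fubini's theorem,
\[
\int_0^\infty\tau^{-\alpha}\omega(\tau)\,d\tau=\frac1{\alpha(1-\alpha)}\int|x|^{1-\alpha}\mathfrak m(x)\,dx\lesssim M_{1-\alpha}.
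\]
If this is finite, Lemma \ref{lem:gron} with $\gamma=0$ shows that $\D$ is bounded. Finally,
\[
|\E_f(t,\Gamma)-\ddot\Gamma|\le\|\nabla\E_f(t)\|_\infty|\D|+|\ddot\D|,
\]
which gives \eqref{rbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:large}(1)}
Global existence and decay have already been proved. Assume that $M_{1-\alpha}<\infty$.

\smallskip\noindent\emph{Convergence.} By \eqref{decay} and \eqref{rbound}, Proposition \ref{prop:wave} applies to $\E_f$. The function
\[
f^+=f(t)\circ\Omega(t)
\]
does not depend on $t$, and $g(t)=f^+\circ\Omega(t)^{-1}\circ\Pref(t)$. Since $\Omega(t)$ is a measure-preserving homeomorphism, $f^+$ inherits from $f_0$ membership in $L^p$, as well as continuity and vanishing at infinity. Since $u$ is the limiting velocity, $\int f^+dy=\rho^+$. Proposition \ref{prop:wave}(3) now gives all the stated convergences.

The characteristic $\X(\cdot\,;x,u)$ has $y=\lim_{t\to\infty}(\X-\Gamma)$. By \eqref{label} and the boundedness of $\D$,
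\begin{equation}\label{xy}
\jp y\lesssim\jp x.
\end{equation}
Also $|u-\dot\X(T;x,u)|\le\int_T^\infty\|\E_f\|_\infty\,dt$. Hence $f_T\in\B$ implies $f^+\in\B$.

\smallskip\noindent\emph{Uniqueness.} Suppose that $f$ scatters to $\tilde f^+$, with marginal $\tilde\rho^+$. We change variables by the corresponding reference flow and use \eqref{adm}. This gives $\iint\varphi(v)f(t)\,dx\,dv\to\int\varphi\tilde\rho^+$ for $\varphi\in C_c(\R^3)$. The same integral tends to $\int\varphi\rho^+$. So $\tilde\rho^+=\rho^+$, the two reference flows agree, and $\tilde f^+=f^+$.

\smallskip\noindent\emph{Rate.} We keep the field fixed and mollify $f_T$, so we may assume that $f$ is $C^1$. By \eqref{VR} and \eqref{Gamma},
\[
\partial_tg(t,y,u)=\big[\ddot\Gamma(t,u)-\E_f(t,y+\Gamma(t,u))\big]\cdot(\nabla_vf)\big(t,\Pref(t)(y,u)\big).
\]
Since $\omega(t)\le M_st^{-s}$, \eqref{decay} and \eqref{rbound} bound the bracket by
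\[
r(t)+CM_0t^{-1-\alpha}\min(1,|y|/t)\lesssim M_st^{-1-\alpha-s}\jp y^s.
\]
Follow the characteristic through $\Pref(t)(y,u)$ back to time $T$, and let $(x,v)=(\X(T)-T\V(T),\V(T))$. By Lemma \ref{lem:disp}, the second factor is $\lesssim t|\nabla f_T(x,v)|$. By \eqref{yt} and \eqref{xy}, $\jp y\lesssim\jp x$. The change of variables $(y,u)\mapsto(x,v)$ has Jacobian in $[\frac18,8]$. Therefore
\[
\|\partial_tg(t)\|_p\lesssim M_s\,t^{-\alpha-s}\,\|\jp x^s\nabla f_T\|_p .
\]
Integrate from $t$ to $t'$, remove the mollification, and let $t'\to\infty$. This gives \eqref{rate} with $f_T$ in place of $f_0$, which is the claim when $T=0$. When $T>0$, the map $(\X(0),\V(0))\mapsto(\X(T)-T\V(T),\V(T))$ is bi-Lipschitz, preserves measure, and moves points a bounded distance. So the weighted norms of $\nabla f_T$ and $\nabla f_0$ are comparable. \qed

\begin{remark}[Flows that fix the velocity]\label{rem:shear}
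Put $\mathbf S(t,v)=\Gamma(t,\dot\Gamma(t)^{-1}(v))$. Then
\[
f(t,x+\mathbf S(t,v),v)=g\big(t,x,\dot\Gamma(t)^{-1}(v)\big).
\]
By \eqref{adm} and density, this also converges to $f^+$ in the norms of Theorem \ref{thm:main}(1). We claim no rate for this form. If $\alpha>\frac12$, then $N=2$ and, with $u=\dot\Gamma(t)^{-1}(v)$,
\[
\mathbf S(t,v)=tv+(\Gamma-t\dot\Gamma)(t,u)=tv-\frac{t^{1-\alpha}}{1-\alpha}\A_0(v)+O(t^{1-2\alpha}).
\]
So $f$ also converges along \eqref{HPflow}, in the same norms, to $f^+\big(x+\frac{\A_0(v)}{1-\alpha},v\big)$.
\end{remark}

\begin{remark}[Data without a weight]\label{rem:noweight}
Assume only \eqref{small}. By Lemma \ref{lem:label}, Proposition \ref{prop:wave} applies with $\Gamma=\Y$ and $r=0$. Thus $f(t,y+\Y(t,u),\dot\Y(t,u))$ converges in the norms of Theorem \ref{thm:main}(1). The weight is needed only to replace $\Y$ by the explicit function $\Gamma$.
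\end{remark}

\section{Proof of asymptotic completeness}\label{sec:wave}

Let $f^+\in\B_+$ and $M=\|f^+\|_\B$. Build $\Gamma$ from $\rho^+=\int f^+dy$. Constants may depend on an upper bound for $M$. Fix
\[
1-\alpha<s<\min(1,m-3),\qquad\sigma=s+\alpha-1\in(0,\alpha).
\]
For $B>0$ and $T\ge T_0$, let $\mathcal E(B,T)$ be the set of continuous fields on $[T,\infty)\times\R^3$ such that
\[
\|\E(t)\|_\infty\le Bt^{-1-\alpha},\qquad\Lip\E(t)\le Bt^{-2-\alpha},\qquad r(t)\le Bt^{-2-\sigma}.
\]
Since $\Gamma(t,\cdot)$ is onto, the distance $d(\E,\E')=\sup_{t\ge T}t^{2+\sigma}\|(\E-\E')(t)\|_\infty$ is finite on $\mathcal E(B,T)$, and it makes this set a complete metric space. By Lemma \ref{lem:res}, the set contains $\E^\Gamma$ when $B/M$ is large.

If $BT^{-\sigma}$ is small, Proposition \ref{prop:wave} applies to each $\E\in\mathcal E(B,T)$, with $\theta(t)\lesssim Bt^{-\sigma}$. We may then assume that
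\begin{equation}\label{half}
|\Z|+t|\dot\Z|+|y_t-y|\le\tfrac12\jp y.
\end{equation}
We define $f(t)=f^+\circ\Omega(t)^{-1}$ and $\mathcal T\E=\E_f$.

\begin{lemma}[Contraction]\label{lem:contr}
There is $C_0$ such that, if $B\ge C_0M$ and $BT^{-\sigma}$ is sufficiently small, then $\mathcal T$ is a contraction of $\mathcal E(B,T)$ into itself.
\end{lemma}

\begin{proof}
For $j\ge0$, let $f_j^+$ be the restriction of $f^+$ to $2^j\le\jp y<2^{j+1}$. Put $f_j(t)=f_j^+\circ\Omega(t)^{-1}$ and $M^{(j)}=M2^{(3-m)j}$. By \eqref{half},
\[
f_j\big(t,x,\dot\Gamma(t,u)\big)\le M2^{-mj}\,\mathbf 1_{\{|x-\Gamma(t,u)|\le2^{j+2}\}}.
\]
Integrating in $u$ and using \eqref{adm}, we find that $\rho_{f_j}(t)=\X^+(t)_\#f_j^+$ is $(CM^{(j)},t)$-spread. So is the pushforward of $f_j^+$ by $(y,u)\mapsto\Gamma(t,u)$.

Summing in $j$ shows that $\rho_f(t)$ is $(CM,t)$-spread. This gives the first two bounds for $\mathcal T\E$. On the support of $f_j^+$ we have $|\X^+-\Gamma|\le2^{j+2}$. So Lemma \ref{lem:field}(2) yields
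\[
\|(\mathcal T\E-\E^\Gamma)(t)\|_\infty\lesssim\sum_{j\ge0}M^{(j)}t^{-1-\alpha}(2^j/t)^s\lesssim Mt^{-2-\sigma}.
\]
Together with Lemma \ref{lem:res}, this gives the third bound.

For two fields $\E,\E'$, subtracting the equations \eqref{Zeq} gives
\[
\sup_{\tau\ge t}|\Z(\tau)-\Z'(\tau)|\le\frac2\sigma\,t^{-\sigma}d(\E,\E').
\]
By Lemma \ref{lem:field}(2), we conclude that $d(\mathcal T\E,\mathcal T\E')\lesssim MT^{-\alpha}d(\E,\E')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
(1) The fixed point of $\mathcal T$ gives a dispersive solution on $[T,\infty)$. It scatters to $f^+$ by Proposition \ref{prop:wave}(3). By \eqref{adm} and \eqref{half}, we have $\jp{\X^+-T\dot\X^+}\lesssim_T\jp y$ at time $T$. Also $|\dot\X^+-u|\le B/\alpha$. Hence $\|f_T\|_\B\lesssim_{B,T}M$.

Conversely, let $f$ be any dispersive solution with $f_T\in\B$ that scatters to $f^+$. Section \ref{sec:scat} shows that $f(t)=f^+\circ\Omega(t)^{-1}$ for large $t$. By \eqref{decay} and \eqref{rbound}, $\E_f\in\mathcal E(B,T')$ for some $B$ and all large $T'$. So $\E_f$ is the fixed point of $\mathcal T$. Two such solutions therefore agree for large times. By uniqueness for the Cauchy problem, they agree wherever both are defined.

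(2) If $M$ is small, we may take $B=C_0M$ and $T=1$. Proposition \ref{prop:wp}, applied to $f(1-t,x,-v)$, extends the solution to $t=0$. Then (b) gives $\|f_0\|_\B\lesssim M$.

(3) The equation and the construction of $\Pref$ commute with $O(3)$. By uniqueness, $f$ is spherically symmetric if and only if $f^+$ is. In view of Theorem \ref{thm:large}, only surjectivity remains. Let $f^+$ be symmetric, and let $f$ be the solution from (1). Then $f(T,x,-v)\lesssim\jp{x+Tv}^{-m}\jp v^{-n}$. Proposition \ref{prop:radial}, applied to $f(T-t,x,-v)$, extends $f$ to $t=0$. By (b), $f_0\in\B_+$.
\end{proof}

\section{Proof of optimality}\label{sec:sharp}

\subsection{The rate}
From \eqref{Gamma} and \eqref{resonant},
\[
\dot\Gamma(t)=\id-\alpha^{-1}t^{-\alpha}\A_0+o(t^{-\alpha})\quad\text{in }W^{1,\infty}.
\]
By \eqref{divK}, $\lambda\dv\A_0>0$ everywhere. Conservation of mass gives $\iint g(t)\det\nabla\dot\Gamma=\iint f^+$. Since $g(t)\to f^+$ in $L^1$,
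\[
t^\alpha\iint\big(g(t)-f^+\big)=\iint g(t)\,t^\alpha\big(1-\det\nabla\dot\Gamma\big)\longrightarrow\frac1\alpha\int\rho^+\dv\A_0\,du\ne0.
\]
This proves the first claim of Theorem \ref{thm:sharp}(1).

For the second claim, let $\varphi=w*\rho^+$. It is bounded and $C^2$, and $\nabla\varphi=-\A_0$ is bounded. The quantity $t^\alpha(\dot\X^+(t;y,u)-u)$ is uniformly bounded by \eqref{decay}. It converges pointwise to $-\alpha^{-1}\A_0(u)$ by Proposition \ref{prop:wave}(1). Hence, for any $\mathbf S$, dominated convergence gives
\begin{align*}
\iint\varphi(v)f(t,x+\mathbf S(t,v),v)\,dx\,dv&=\iint\varphi(\dot\X^+)f^+\,dy\,du\\
&=\int\varphi\rho^++\frac{t^{-\alpha}}\alpha\int|\A_0|^2\rho^++o(t^{-\alpha}).
\end{align*}
The set $\{\A_0=0\}$ is null, because $\dv\A_0$ vanishes almost everywhere on it. So the coefficient of $t^{-\alpha}$ is positive. Whatever the value of $\iint\varphi F$, the left side differs from it by at least $ct^{-\alpha}$ for large $t$. Since $\varphi$ is bounded, the claim follows.

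\subsection{The weight}
Let $c=10^{-2}$ and $e_1=(1,0,0)$. Take nonzero, nonnegative functions $F_0\in C_c^\infty(\R^3)$ and $G\in C_c^\infty(B(0,c))$. Let $F_1\ge0$ be smooth and supported in the cone of half-angle $c$ about $e_1$. Choose it nonzero and homogeneous of degree $\alpha-4$ for $|x|\ge1$. We consider the data $\eta f_0$, where
\[
f_0(x,v)=F_0(x)G(v)+F_1(x)G(v-e_1).
\]
We call the two terms the core and the tail. For small $\eta$, condition \eqref{small} holds, and each velocity changes by at most $c$. The limiting velocities then satisfy $|u|\le2c$ in the core and $|u-e_1|\le2c$ in the tail. Constants below may depend on $\eta$.

Here $\omega(t)\lesssim t^{\alpha-1}$. The term containing $\omega$ in \eqref{Dint} is thus $\lesssim1+\log t$. Lemma \ref{lem:gron} with $\gamma=\alpha/2$ gives $\|\D(t)\|_\infty\lesssim t^{\alpha/2}$. By \eqref{Deq},
\begin{equation}\label{Dsharp}
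\ddot\D=\mathbf R+O(t^{-2-\alpha/2}),\qquad|\ddot\D|\lesssim t^{-2},\qquad|\dot\D|\lesssim t^{-1}.
\end{equation}

We now bound the first component $\mathbf R_1$ from below when $|u|\le2c$. The core contributes $O(t^{-2-\alpha})$, because $F_0$ has compact support. For $(x',u')$ in the tail, put
\[
p=\frac{\Y(t,u')-\Y(t,u)}t,\qquad a=\frac{\X(t;x',u')-\Y(t,u')}t,\qquad\psi(q)=\frac{q_1}{|q|^{2+\alpha}}.
\]
The integrand of $\mathbf R_1$ is $\lambda\alpha t^{-1-\alpha}\big(\psi(p)-\psi(p+a)\big)\mu(x',u')$. By \eqref{label}, we have $|p|\sim1$ and $|a|\ge\frac89|x'|/t$. Moreover, $p$ and $a$ both lie in the convex cone of half-angle $\pi/12$ about $e_1$. For $q$ in this cone,
\[
a\cdot\nabla\psi(q)\le\frac{|a|}{|q|^{2+\alpha}}\Big(1-2\cos\frac\pi{12}\cos\frac\pi6\Big)\le-\frac{|a|}{2|q|^{2+\alpha}}.
\]
Integrating from $p$ to $p+a$ gives $\psi(p)-\psi(p+a)\gtrsim\min(1,|x'|/t)$. The contribution of the tail to $\lambda\mathbf R_1$ is therefore
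\[
\gtrsim t^{-1-\alpha}\int\min(1,|x'|/t)F_1(x')\,dx'\gtrsim t^{-2}.
\]
By \eqref{Dsharp}, $\lambda\ddot\D_1\gtrsim t^{-2}$ for large $t$. Since $\dot\D\to0$, two integrations give
\[
|\D(t,u)|\gtrsim\log t\qquad\text{for }|u|\le2c\text{ and large }t.
\]

For a particle in the core, \eqref{label} and \eqref{decay} give $\X-\Y=O(1)$ and $\dot\X-\dot\Y=O(t^{-1-\alpha})$. Let $(y_t,u_t)=\Pref(t)^{-1}(\X,\dot\X)$. By \eqref{adm} and \eqref{Dsharp}, we have $u_t-u=O(t^{-1})$. Consequently,
\[
y_t=\X-\Gamma(t,u_t)=\D(t,u)+O(1).
\]
Thus $|y_t|\to\infty$ uniformly on the core. For large $t$, the core has $|u_t|<\frac12$ and the tail has $|u_t|>\frac12$.

It follows that the restriction of $g(t)$ to $\{|u|<\frac12\}$ has every $L^p$ norm bounded below, while its support leaves every compact set. Hence $g(t)$ has no limit in any $L^p$. By the uniqueness argument of Section \ref{sec:scat}, a scattering state would have marginal $\rho^+$, so $f$ does not scatter.

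For $\alpha>\frac12$, Remark \ref{rem:shear} shows that the position coordinate defined by \eqref{HPflow} differs from $y_t$ by $O(1)$. The same conclusion therefore holds along that flow. This completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
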